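\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{openq}{Open Question}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{The Reconstruction Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{Connectivity Data Determine Exactly the\\ Stable Homotopy Type of the Uncovered Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
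\maketitle

\begin{abstract}
Suppose that a domain is guarded by ball-shaped sensors which switch on and off and report only their \v Cech complex. What can be learned about the region they leave uncovered? Duality recovers its stable homotopy type, while an example of Adams and Carlsson shows that the existence of an evasion path cannot always be recovered. We prove that nothing beyond the stable homotopy type can be recovered. Any finitely many stably equivalent time-varying finite complexes are the uncovered regions of networks of unit balls, in a common Euclidean space of high dimension, whose \v Cech complexes are identical at all times. No assumption is made on components or fundamental groups, and the static case is a converse to Spanier--Whitehead duality for nerves. As consequences, the homological criterion of de~Silva and Ghrist cannot be sharpened for any homotopy type of uncovered region, and any finite list of finite homotopy types occurs as the spaces of evasion paths of networks with the same connectivity data.
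\end{abstract}

\section{Introduction}

Topological methods for sensor networks start from a record of which sensing regions overlap and draw conclusions about the places that no sensor sees. The passage from the covered region to its complement is made by duality. This is the principle behind the coverage criteria of de~Silva and Ghrist \cite{dSG}, and behind the zigzag criterion of Adams and Carlsson \cite{AC} for time-varying networks. Duality, however, only sees stable homotopy theory, and whether an intruder can avoid detection is an unstable question. Adams and Carlsson exhibit two networks with the same \v Cech complexes, only one of which has an evasion path.

We ask exactly what the \v Cech complexes do determine. They contain much more than the homotopy type of the covered region: they describe the union of every subfamily of sensors, and they come from round balls of equal size. One might therefore hope to extract some unstable invariant of the uncovered region, such as a cup product, or to improve the homological criterion for some class of uncovered regions.

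We show that, with no restriction on the ambient dimension, neither is possible. Time-varying spaces occur as the uncovered regions of networks with identical \v Cech complexes if and only if they are stably equivalent (Theorem~\ref{T:main}). It is classical that stably equivalent spaces have homotopy equivalent complements in a large sphere. The difficulty is to turn such a homotopy equivalence into an \emph{isomorphism} of nerves of unit balls without changing the uncovered regions. Simply adding dimensions would suspend those regions. Instead we use Gale duality to trade the sensors for the facets of a polytope. The dimension of this polytope can be raised, and its boundary subdivided, with no effect on the uncovered region, and this leaves room to apply the $h$-cobordism theorem.

Section~\ref{S:diagrams} collects background on diagrams of spaces, and Section~\ref{S:problem} defines the problem. In Section~\ref{S:earlier} we review earlier work and state the main theorems. Sections~\ref{S:caps}--\ref{S:sensors} contain the proof, which passes from spherical caps to polytopes and back to unit balls. We apply the result to evasion paths in Section~\ref{S:apply}, and we discuss its limits in Section~\ref{S:conclusions}.

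\section{Diagrams and Stable Equivalence}\label{S:diagrams}

A \emph{diagram} is a functor from a finite poset to spaces, pointed spaces, or spectra. Two diagrams are \emph{equivalent}, written $\simeq$, if they are joined by a chain of natural transformations that are weak equivalences at every index. Two pointed diagrams are \emph{stably equivalent} if their diagrams of suspension spectra are equivalent. For diagrams of finite complexes this holds if and only if their $a$-fold suspensions are equivalent for all large $a$. We write $\sS Z=CZ/Z$ for the unreduced suspension, a pointed space with $\sS\emptyset=S^0$. On well-pointed diagrams it is equivalent to the reduced suspension.

We use three standard facts.
\begin{itemize}
\item[(N)] The union of a finite family of closed balls, or of open convex subsets of a sphere each lying in a hemisphere, is equivalent to the nerve. This is natural under deleting or shrinking members of the family \cite{BKRR}.
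\item[(D)] For a compact semialgebraic $Z\subset S^e$, the map sending $(sz,tp)$ to the vector of length $\max(s,t)$ in the direction $sz-tp$ induces a Spanier--Whitehead duality $\sS Z\wedge\sS(S^e\setminus Z)\to S^{e+1}$ \cite{SW}. It is natural under inclusions. Hence, for diagrams $Z$ of such subsets of $S^e$, the stable equivalence classes of $\sS Z$ and of $\sS(S^e\setminus Z)$ determine each other.
\item[(S)] If $f$ is a continuous semialgebraic function on a compact semialgebraic set, then $\{f\le\epsilon\}$ and $\{f<\epsilon\}$ deformation retract onto $\{f\le0\}$ for all small $\epsilon>0$ \cite[Chapter~9]{BCR}.
\end{itemize}
Simplicial complexes contain the empty face, and $[k]=\{1,\dots,k\}$.

\section{The Reconstruction Problem}\label{S:problem}

Let $\{B_v\}_{v\in\cS}$ be a finite family of closed unit balls in $\R^d$. As in \cite{dSG}, sensors may switch on and off. They do so at times $0<t_1<\dots<t_n<1$, and the sets of active sensors are
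$$\cS_0\subset\cS_1\supset\cS_2\subset\dots\supset\cS_{2n},$$
where $\cS_{2i-1}$ is active at the instant $t_i$ and the even sets are active on the complementary intervals. A set $\cS_\infty$ of \emph{fence} sensors is always active. We treat moving sensors in Remark~\ref{R:mobile}.

Let $\cZ$ be the poset $0>1<2>\dots<2n$, and let $\cZ^+$ be $\cZ$ with a greatest element $\infty$ adjoined. For $p\in\cZ^+$ let $O_p$ be the complement of $\bigcup_{v\in\cS_p}B_v$ in the one-point compactification $S^d$ of $\R^d$, pointed at infinity. We let the fence define the domain. That is, we assume that $O_\infty$ has two components, both contractible, and we call the bounded one $\cD$. We also assume that each $O_p\setminus\cD$ is contractible, so that the sensors create no holes outside the fence. Such a configuration is a \emph{network}. Its \emph{\v Cech data} are the nerves of the labeled families $\{B_v\}_{v\in\cS_p}$ for $p\in\cZ^+$.

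A \emph{zigzag} is a diagram of spaces on $\cZ$. The \emph{uncovered region} of a network is the zigzag
$$U_0\supset U_1\subset U_2\supset\dots\subset U_{2n},\qquad U_p=O_p\cap\cD.$$
An \emph{evasion path} is a path $[0,1]\to\cD$ that avoids the active balls at each time. It consists of a point in each odd $U_p$, together with paths in the even $U_p$ having these points as endpoints. Thus the space of evasion paths is the homotopy limit of $U$.

\begin{definition}
For a zigzag $K$, let $K^+$ be the pointed diagram on $\cZ^+$ with value $K_p\sqcup\{*\}$ at $p$ and $S^0$ at $\infty$, where $K_p$ maps to the point other than the basepoint. Zigzags $K$ and $L$ are \emph{stably equivalent} if $K^+$ and $L^+$ are.
\end{definition}

Equivalently, the zigzags $\Sigma^\infty K_+$ and $\Sigma^\infty L_+$ are equivalent over the sphere spectrum. This is the zigzag form of fibrewise stable equivalence. The augmentation is included because the fence detects it: our assumptions say that $O\simeq U^+$.

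\begin{problem}
Which invariants of the uncovered region, taken up to equivalence, are determined by $d$ and the \v Cech data?
\end{problem}

\section{Work of Adams and Carlsson}\label{S:earlier}

Adams and Carlsson prove that if there is an evasion path, then the zigzag barcode of the $(d-1)$-dimensional homology of the \v Cech complexes has a full-length interval \cite[Theorem~2]{AC}. By Alexander duality this is also the barcode of $H_0(U)$. They note that their criterion has the same strength as that of \cite{dSG}, and their pair of networks shows that no criterion using only \v Cech data is both necessary and sufficient.

Later work supplies further input. This includes cyclic orderings and alpha complexes \cite{AC}, a positive cone in cohomology \cite{GK}, and cup products on the boundary of the covered region or homotopy groups of the uncovered region \cite{CF,CFM}. Ghrist and Krishnan \cite{GK} stress that only the stable homotopy theory of the uncovered region is known to admit a duality. Arone and Jin \cite{AJ} observe that the two uncovered regions of the Adams--Carlsson example are fibrewise stably equivalent, and separate them by a metastable obstruction. Our main theorem says that \emph{every} stably equivalent pair gives such an example.

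\begin{theorem}\label{T:main}
Let $K^1,\dots,K^r$ be zigzags of finite complexes. The following are equivalent.
\begin{enumerate}
\item The zigzags $K^1,\dots,K^r$ are stably equivalent.
\item For some $d$ there are $r$ networks in $\R^d$ with identical \v Cech data whose uncovered regions are equivalent to $K^1,\dots,K^r$.
\end{enumerate}
\end{theorem}

We deduce this from a statement in which time plays no role. A \emph{$k$-ad} is a finite simplicial complex $K$ with a base vertex $\omega$ and subcomplexes $K_1,\dots,K_k$ containing $\omega$. Its \emph{cube} is the pointed diagram $J\mapsto K_J=\bigcap_{j\in J}K_j$ for $J\subset[k]$, where $K_\emptyset=K$.

\begin{theorem}\label{T:cubes}
Let $K^1,\dots,K^r$ be $k$-ads with stably equivalent cubes. Then there are families $B^i_1,\dots,B^i_N$ of unit balls in some $\R^d$, for $1\le i\le r$, all with the same \v Cech complex, such that the cube of $K^i$ is equivalent to
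$$J\longmapsto S^d\setminus\bigcup\{B^i_v : v\in J\text{ or }v>k\}.$$
\end{theorem}

For $k=0$ this says that stably equivalent finite complexes are the complements of unions of unit balls with the same nerve.

The proof borrows three ideas. For hemispheres, the relation between Gale duality and nerves is studied by Ayzenberg \cite{Ayz}. Lemma~\ref{L:cobordism} is a form of the uniqueness of thickenings \cite{Wall}. Lemma~\ref{L:chow} is a relative version of the toric Chow lemma \cite{CLS}; Adiprasito and Izmestiev \cite{AI} use regular refinements in a similar way to make PL spheres polytopal.

\section{Cap Systems}\label{S:caps}

For a compact convex set $R\subset\R^m$, let $h_R(x)=\max_{\xi\in R}\langle\xi,x\rangle$ and
$$W(R)=\{x\in S^{m-1}: h_R(x)\le1\}.$$
This is the part of the sphere missed by the caps $\{\langle\xi,x\rangle>1\}$ for $\xi\in R$. Call $R$ \emph{regular} if $R\cap W(R)=\emptyset$.

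\begin{lemma}\label{L:stability}
Let $R$ be regular. For all small $\delta>0$, and every compact convex $R'$ at Hausdorff distance less than $\delta$ from $R$, the set $\{x\in S^{m-1}:h_R(x)\le1+\delta\}$ deformation retracts onto $W(R')$.
\end{lemma}

\begin{proof}
Let $R_x$ be the face of $R$ on which $\langle\cdot,x\rangle$ is largest. If $|x|=1$ and $h_R(x)=1$, then $R_x-x$ is a compact convex subset of $x^\perp$ missing $0$. So some tangent vector $v$ at $x$ has $\langle\xi,v\rangle<0$ for all $\xi\in R_x$. The face $R_x$ is upper semicontinuous in $(R,x)$. By a partition of unity and compactness, there are a smooth vector field $v$ on the sphere and $c,\delta_0>0$ such that $\langle\xi,v(x)\rangle\le-c$ whenever $|h_R(x)-1|\le\delta_0$, the set $R'$ is within $\delta_0$ of $R$, and $\xi\in R'_x$.

The one-sided derivative of $h_{R'}$ along $v$ is $\max_{\xi\in R'_x}\langle\xi,v(x)\rangle$. So for $\delta\le\delta_0$ both $h_R$ and $h_{R'}$ decrease at a definite rate along the flow in the band $|h_R-1|\le\delta$. Each flow line in the band enters with $h_{R'}>1$ and leaves with $h_{R'}<1$. Flowing until $h_{R'}\le1$ is the required retraction.
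\end{proof}

\begin{definition}
A \emph{cap system} is a family of points $\xi_v\in\R^m$ indexed by a finite set $V=V_0\sqcup[k]$, with caps $A_v=\{x\in S^{m-1}:\langle\xi_v,x\rangle>1\}$, such that
\begin{itemize}
\item the origin is interior to $\conv\{\xi_v:v\in V_0\}$,
\item the caps $A_1,\dots,A_k$ have a common point, and
\item a chosen basepoint $\omega\in S^{m-1}$ lies in no cap.
\end{itemize}
Put $R_J=\conv\{\xi_v:v\in V_0\cup J\}$. The \emph{cube} of the system is $J\mapsto W_J=W(R_J)$.
\end{definition}

\begin{lemma}\label{L:realize}
The cube of any $k$-ad is equivalent to the cube of a cap system in $\R^m$, for every large $m$.
\end{lemma}

\begin{proof}
Subdivide $K$ so that each $K_j$ is full. Send a vertex $v$ to $(u_v,e_v)\in\R^k\times\R^{m-k}$, where the $e_v$ are distinct basis vectors and the $j$th entry of $u_v$ is $0$ if $v\in K_j$ and $1$ otherwise. Extending linearly and projecting radially embeds $K$ in $S^{m-1}$ with $K_j=K\cap\{x_j\le0\}$. For small $c>0$ let
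$$Q=\{\xi:|\xi|\le2,\ \langle\xi,x\rangle\le1\text{ for all }x\in K\},\qquad Q_J=\conv(Q\cup\{e_j/c:j\in J\}),$$
where $e_1,\dots,e_k$ is the basis of $\R^k$. Then $W(Q)=K$ and $W(Q_J)=K\cap\{x_j\le c\text{ for }j\in J\}$. Applying (S) twice, the inclusions $K_J\subset W(Q_J)\subset W(Q_J/\rho)$ are equivalences for small $c$ and for $\rho>1$ close to $1$.

The set $Q_J/\rho$ is regular for all but finitely many $\rho$. Indeed, the pairs $(x,\rho)$ with $|x|=1$, $\rho x\in Q_J$, and $h_{Q_J}(x)=\rho$ form a semialgebraic set. Along a smooth path in this set, the function $s\mapsto\langle\rho(s)x(s),x(t)\rangle$ is largest at $s=t$, so $\rho'(t)=0$. Thus $\rho$ is constant on each of finitely many components.

Fix $\rho$ with all $Q_J/\rho$ regular. Put $\xi_j=e_j/(c\rho)$ for $j\in[k]$, and let the $\xi_v$ for $v\in V_0$ be a sufficiently dense finite subset of $Q/\rho$. This is a cap system, since $Q$ contains the unit ball and $c$ is small. By Lemma~\ref{L:stability} the inclusions $W(Q_J/\rho)\subset W_J$ are equivalences.
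\end{proof}

The nerve $T$ of a cap system consists of those $\sigma\subset V$ for which $\conv\{\xi_v:v\in\sigma\}$ misses the closed unit ball. Call the system \emph{generic} if no such convex hull, for any $\sigma\subset V$, is at distance exactly $1$ from the origin, and if $\langle\xi_v,\omega\rangle<1$ for all $v$. Then every $R_J$ is regular, since a point of $R_J\cap W_J$ would lie on a face of $R_J$ at distance $1$.

For any simplicial complex $T$ on $V$, let $T_J$ be the subcomplex induced on $V_0\cup J$. Call an inclusion $T\subset T'$ \emph{good} if each $T_J\subset T'_J$ is a homology equivalence of simply connected complexes, and at least eight elements of $V_0$ are not vertices of $T'$.

\begin{lemma}\label{L:chain}
Let $K^1,\dots,K^r$ be $k$-ads with stably equivalent cubes. Their cubes are equivalent to those of generic cap systems, with the same $m$ and the same index set, whose nerves are joined by chains of good inclusions.
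\end{lemma}

\begin{proof}
Start with systems from Lemma~\ref{L:realize} in a common $\R^m$. For a system with nerve $T$ put $L_J=\{\sigma\subset V_0:\sigma\cup J\in T\}$ and $A_J=\bigcap_{j\in J}A_j$, where $A_\emptyset=S^{m-1}$. By (N), the diagram $L_J$ is equivalent to $A_J\setminus W_\emptyset$. The complement of this set is $Z_J=W_\emptyset\cup(S^{m-1}\setminus A_J)$. For $J\ne\emptyset$ the set $S^{m-1}\setminus A_J$ is contractible, so there is a natural equivalence
$$Z_J\longrightarrow W_\emptyset\Big/\Bigl(\{\omega\}\cup\bigcup_{j\in J}W_{\{j\}}\Bigr).$$
The target is the homotopy cofibre of the pointed map $\hocolim_{\emptyset\ne I\subset J}W_I\to W_\emptyset$. Suspension spectra preserve homotopy colimits, so the $r$ diagrams $Z$ are stably equivalent. By (D), so are the $r$ diagrams $\sS L$.

We can \emph{suspend} a cap system by passing to $\R^{m+1}$ and adding the two points $\pm Me_{m+1}$ to $V_0$. For large $M$ this replaces $T$ by the join $T*S^0$, and $L_J$ by $L_J*S^0$. The new $W_J$ is $\{(x,s)\in S^m:h_{R_J}(x)\le1,\ |s|\le1/M\}$, which retracts onto the old one by (S). After suspending all the systems enough times, their diagrams $L^1,\dots,L^r$ are therefore equivalent.

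Let $L'$ be the order complex of the pairs $(\sigma,I)$ with $\emptyset\ne\sigma\in L^1_I$, ordered by inclusion in $\sigma$ and reverse inclusion in $I$. Let $L'_J$ be spanned by the pairs with $I\supset J$. Forgetting $I$ gives an equivalence $L'\simeq L^1$. Since $L'_I\cap L'_J=L'_{I\cup J}$, the diagram $L'$ is cofibrant, so the equivalences are represented by actual maps of diagrams $L'\to L^i$. After subdividing $L'$ we may take them to be simplicial. Put
$$T'=\{\sigma\cup J:J\subset[k],\ \sigma\in L'_J\}.$$
Our maps extend by the identity on $[k]$ to simplicial maps $\varphi_i\colon T'\to T^i$. Filter the augmented chain complex of $T'_J$ by the number of vertices in $[k]$. The graded pieces are sums of shifted augmented chain complexes of the $L'_I$ for $I\subset J$, and likewise for $T^i_J$. Hence each $T'_J\to T^i_J$ is a homology equivalence. Suspend the systems three more times and join $T'$ with the same $2$-sphere. Now all $T'_J$ and $T^i_J$ are simply connected.

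Take the vertex sets of $T',T^1,\dots,T^r$ to be disjoint apart from $[k]$. Extend $\varphi_i$ by the identity on the vertices of $T^i$, and let $\widehat T^i$ consist of all sets of vertices of $T'$ and $T^i$ whose image is a face of $T^i$. Then $\widehat T^i_J$ retracts linearly onto $T^i_J$, and the retraction restricts to $\varphi_i$ on $T'_J$. Let $V$ contain all the indices and vertices used so far, and eight more. The inclusions $T'\subset\widehat T^i\supset T^i$ are good.

Extend each system to $V$ by putting its new points at the origin, which changes neither its nerve nor its cube. Finally, divide all points by a number slightly greater than $1$. This makes the systems generic, preserves their nerves, and preserves their cubes up to equivalence by (S).
\end{proof}

\section{Gale Duality}\label{S:gale}

In this section we build one cap for each facet of a polytope. The nerve of the caps will depend only on combinatorial data, and their complement only on a projection of the polytope.

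\begin{definition}
A \emph{marked polytope} is a full-dimensional polytope $P$ in an affine space, with facets numbered $1,\dots,N$, an affine map $\kappa$ to $\R^m$, and a basepoint $\omega\in W(\kappa P)$. For $J\subset[k]$ let $F_J$ be the intersection of $P$ with the facets in $[k]\setminus J$. We require that $F_\emptyset$ has codimension $k$ and lies in no other facet, and that the origin is interior to $\kappa F_\emptyset$. A nonempty face $G$ is \emph{near} if $\kappa G$ meets the closed unit ball. The \emph{cube} of $P$ is $J\mapsto W(\kappa F_J)$.
\end{definition}

For $\sigma\subset[N]$ let $G_\sigma$ be the intersection of $P$ with the facets not in $\sigma$. It may be empty.

\begin{lemma}\label{L:gale}
Given a marked polytope $P$, there are closed round caps $D_1,\dots,D_N$, possibly empty, in a sphere of dimension $m+N-\dim P-2$ with the following properties.
\begin{enumerate}
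\item For nonempty $\sigma$, the caps indexed by $\sigma$ have no common point if and only if $G_\sigma$ is a near face.
\item The complements of $\bigcup\{D_i:i\in J\text{ or }i>k\}$ form a pointed diagram equivalent to the cube of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the facet inequalities be $\lambda_i\ge0$. Since $P$ is bounded, $\sum y_i^\circ\lambda_i=1$ for some positive numbers $y_i^\circ$. We use Farkas' lemma for the cone over $G_\sigma$: an affine function is nonnegative on $G_\sigma$ if and only if it equals $\sum a_i\lambda_i$ with $a_i\ge0$ for $i\in\sigma$. This includes the case $G_\sigma=\emptyset$. Consider the affine space
$$H=\Bigl\{(x,y)\in\R^m\times\R^N:\ \sum_iy_i\lambda_i(p)=1-\langle x,\kappa p\rangle\text{ for all }p\Bigr\}.$$
It has dimension $m+N-\dim P-1$. Take $c=(0,y^\circ)$ as its origin and write $u=(x,y)-c$. For $\epsilon>0$ the form $|x|^2+\epsilon|u|^2$ is a Euclidean structure on $H$. Let $S_\epsilon$ be its unit sphere and let $D_i=S_\epsilon\cap\{y_i\le0\}$. We show that these caps work for small $\epsilon$.

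(1) Suppose $(x,y)$ lies in $D_i$ for all $i\in\sigma$. Then $|x|<1$, and $\langle x,\kappa p\rangle\ge1$ for $p\in G_\sigma$, so $G_\sigma$ is not near. Conversely, if $G_\sigma$ is not near, some $x$ with $|x|<1$ has $\langle x,\kappa p\rangle\ge1$ on $G_\sigma$. By Farkas' lemma there is a point $(x,y)\in H$ with $y_i\le0$ for $i\in\sigma$. For small $\epsilon$ it lies inside $S_\epsilon$. These inequalities persist as we move radially away from $c$, so we reach a common point of the caps.

(2) Let $\Pi_J\subset H$ be defined by $y_i\ge0$ for $i\in J$ and for $i>k$. By Farkas' lemma its projection to $\R^m$ is $\{x:h_{\kappa F_J}(x)\le1\}$, which is bounded. Evaluating the equation of $H$ at a relative interior point of $F_J$ bounds the constrained coordinates $y_i$. The other coordinates are then bounded because $\lambda_1,\dots,\lambda_k$ are independent. So $\Pi_J$ is a polytope with $c$ in its interior. Let $\gamma_J$ be its gauge about $c$.

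Radial projection onto $\{|u|=1\}$ identifies the complement of the caps with the set $\{\gamma_J(u)^2-|x|^2<\epsilon\}$. By (S) this retracts onto $\{\gamma_J(u)\le|x|\}$, which radial projection identifies with $\Pi_J\cap\{|x|=1\}$. The projection of this last set onto $W(\kappa F_J)$ has convex fibres. It also has a continuous section, as does every affine surjection of polytopes. Hence it is a homotopy equivalence. These inclusions and projections are natural in $J$, and any lift of $\omega$ to $\Pi_{[k]}$ is a common basepoint.
\end{proof}

\section{Matching the Polytopes}\label{S:match}

We now turn the systems of Lemma~\ref{L:chain} into marked polytopes with the same combinatorics. Let $\Gamma$ be the complex of subsets of $V$ that do not contain $V_0$. Then $\Gamma_\emptyset$ is a sphere. For $J\ne\emptyset$, the complex $\Gamma_J$ is the join of this sphere with a simplex, and so is a ball with boundary $\bigcup_{I\subsetneq J}\Gamma_I$.

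The vertices of the second barycentric subdivision $\sd^2\Gamma$ are the nonempty simplices of $\sd\Gamma$. For $T\subset\Gamma$, let $M(T)$ be the full subcomplex of $\sd^2\Gamma$ on those that are not in $\sd T$.

\begin{lemma}\label{L:cobordism}
If $T\subset T'$ is good, then some PL homeomorphism of $\Gamma$ preserves every $\Gamma_J$ and carries $M(T)$ onto $M(T')$.
\end{lemma}

\begin{proof}
Let $f$ be linear on the simplices of $\sd\Gamma$, with value $2$ at vertices of $\sd T$, value $1$ at the other vertices of $\sd T'$, and value $0$ at the remaining vertices. If the simplices crossing the level $3/2$ are starred on that level, then $M(T)=\{f\le3/2\}$. Starring on the level $1/2$ instead gives $M(T')=\{f\le1/2\}$. Different choices of starring points are related by PL homeomorphisms preserving each simplex of $\sd\Gamma$. It therefore suffices to move one sublevel set onto the other.

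Work in $\Gamma_J$, which has dimension at least six and contains $T'_J$ with codimension at least three. The sets $\{f\ge3/2\}$ and $\{f\ge1/2\}$ are regular neighborhoods of $T_J$ and $T'_J$. They are simply connected, and by general position they remain so when $T_J$ is removed from either, or $T'_J$ from the second. It follows that the two levels $f=3/2$ and $f=1/2$, and the cobordism $E_J=\Gamma_J\cap f^{-1}[1/2,3/2]$ between them, are simply connected. By excision, the homology of $E_J$ relative to the level $3/2$ is $H_*(T'_J,T_J)=0$. By Lefschetz duality the same holds at the other end. Thus $E_J$ is a simply connected $h$-cobordism with side boundary $\bigcup_{I\subsetneq J}E_I$.

The relative PL $h$-cobordism theorem \cite[Chapter~6]{RS} says that, in dimension at least six, a product structure on the side boundary of such a cobordism extends over it. By induction on $|J|$ we obtain compatible product structures on all the $E_J$. The bands $f^{-1}[1/4,1/2]$ and $f^{-1}[3/2,7/4]$ contain no vertices, so they too are products, compatibly with all the $\Gamma_J$. Hence so is $f^{-1}[1/4,7/4]$. Reparametrize its interval coordinate, fixing the ends and sending $3/2$ to $1/2$.
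\end{proof}

\begin{lemma}\label{L:chow}
Let $\cX$ be a complete fan of pointed cones and let $\Lambda$ be one of its cones. There is a polytope whose normal fan refines $\cX$ and has $\Lambda$ as a cone.
\end{lemma}

\begin{proof}
For a maximal cone $\rho$, let $\alpha_\rho=\sum\max(0,-\ell)$, summed over the inner facet normals $\ell$ of $\rho$. Since $\rho$ and $\Lambda$ meet in a common face, there is a linear function $\beta_\rho$ that is nonpositive on $\rho$, nonnegative on $\Lambda$, and positive on $\Lambda\setminus\rho$. For large $M$ we have $\alpha_\rho\le M\beta_\rho$ on the generators of $\Lambda$, and hence on $\Lambda$. The convex function $\psi_\rho=\max(\alpha_\rho,M\beta_\rho)$ is therefore linear on $\Lambda$, and it vanishes exactly on $\rho$.

The sum $\psi=\sum_\rho\psi_\rho$ is the support function of a polytope. On a maximal cone of its normal fan every $\psi_\rho$ is linear. Such a cone meets the interior of some $\rho$, so $\psi_\rho$ vanishes on it and it lies in $\rho$. Thus the normal fan refines $\cX$. It does not subdivide $\Lambda$, because $\psi$ is linear there.
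\end{proof}

\begin{lemma}\label{L:match}
The cubes of the cap systems in Lemma~\ref{L:chain} are equivalent to the cubes of marked polytopes whose face lattices are isomorphic, by isomorphisms that preserve the numbering of the facets and the set of near faces.
\end{lemma}

\begin{proof}
\emph{A polytope for each system.} Let $\Delta$ be the simplex on $V$, with barycentric coordinates $p_v$, and let $\kappa$ be the affine map sending $v$ to $\xi_v$. Form $\sd\Gamma$ inside $\partial\Delta$, starring each face not in $T$ at a point that $\kappa$ maps into the open unit ball. This is possible because the system is generic.

Take the barycenter of the face $V_0$ as origin. The cones over the simplices of $\Gamma$ fill the convex cone $C=\{p_j\ge0\text{ for }j\in[k]\}$. Since $\sd\Gamma$ arises by stellar subdivisions, pushing its new vertices radially outward by successively smaller amounts produces a convex polytope $P\subset C$, as close to $\Delta$ as we like. Its faces are the displaced simplices of $\sd\Gamma$ and the sets $F_J=P\cap\{p_j=0\text{ for }j\in[k]\setminus J\}$. A simplex lies in $F_J$ exactly when it belongs to $\sd\Gamma_J$. The simplices of $\sd T$ are not near, and the image of every other nonempty face meets the \emph{open} unit ball. Also $\kappa F_J$ is as close to $R_J$ as we like.

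\emph{Its normal fan.} The normal cone of $F_J$ is spanned by the functionals $\nu_j=-p_j$ for $j\in[k]\setminus J$. Write $\Lambda$ for the normal cone of $F_\emptyset$. For each simplex $G$ of $\sd\Gamma$ choose $\nu(G)$ in the relative interior of its normal cone, and extend $\nu$ linearly over the simplices of $\sd^2\Gamma$. Star these normal cones at the $\nu(G)$, in order of decreasing dimension. The result is a simplicial fan whose cones are
\begin{equation}\label{E:cones}
\operatorname{cone}\bigl(\{\nu_j:j\in[k]\setminus J\}\cup\nu(\tau)\bigr),\qquad J\subset[k],\quad\tau\in\sd^2\Gamma_J.
\end{equation}
A functional in the relative interior of this cone exposes $F_J$ if $\tau$ is empty, and otherwise exposes the smallest simplex in the chain $\tau$. So it exposes a near face if and only if $\tau\in M(T)$.

\emph{A common fan.} Carry this out for each system, obtaining $P^i$ and $\nu^i$. Lemma~\ref{L:cobordism} gives PL homeomorphisms $g_i$ of $\Gamma$ that preserve each $\Gamma_J$ and carry $M(T^1)$ onto $M(T^i)$. Choose a subdivision $\Gamma^*$ of $\sd^2\Gamma$ such that every $g_i$ maps each of its simplices linearly into a simplex of $\sd^2\Gamma$. In \eqref{E:cones} replace $\nu(\tau)$ by $\nu^i(g_i\tau)$ for $\tau\in\Gamma^*_J$. This defines a simplicial fan refining the normal fan of $P^i$. These $r$ fans are isomorphic, and we identify their ambient spaces by the resulting homeomorphisms, which are linear on each cone. We now have one fan $\cY^0$, containing $\Lambda$, with $r$ ambient linear structures. A functional exposes a near face of $P^1$ if and only if the corresponding functional exposes a near face of $P^i$.

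For $i=1,\dots,r$ in turn, apply Lemma~\ref{L:chow} to $\cY^{i-1}$ in the $i$th linear structure. This gives a refinement $\cY^i$ containing $\Lambda$, with a support function $\psi_i$. Put $\cY=\cY^r$. The linear structures agree on each cone of $\cY^i$. So, in the $i$th structure, $\psi_r$ is strictly convex across every wall of $\cY$ interior to a maximal cone of $\cY^i$, while $\psi_i$ is strictly convex across every other wall. For small $\eta>0$, the function $\psi_i+\eta\psi_r$ is therefore the support function of a polytope $Q^i$ with normal fan $\cY$.

\emph{The final polytopes.} The Minkowski sums $\widetilde P^i=P^i+\delta Q^i$ all have normal fan $\cY$, so their face lattices are isomorphic. Number their facets by the rays of $\cY$, starting with $\nu_1,\dots,\nu_k$. As $\delta\to0$, the face of $\widetilde P^i$ exposed by a functional converges to the face of $P^i$ exposed by that functional. For small $\delta$ the near faces therefore correspond. Since $\Lambda$ is still a cone, each $\widetilde P^i$ is a marked polytope, with basepoint $\omega$. Finally, $\kappa\widetilde F_J$ is as close as we like to the regular set $R_J$. By Lemma~\ref{L:stability}, both $W(\kappa\widetilde F_J)$ and $W_J$ include by equivalences into $\{h_{R_J}\le1+\delta'\}$, for a small $\delta'$ independent of $J$. So the cubes are equivalent.
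\end{proof}

\section{From Caps to Sensors}\label{S:sensors}

\begin{lemma}\label{L:balls}
Let $D_1,\dots,D_N$ be closed round caps in $S^{d-1}$ that miss a point $\omega$. There are unit balls $B_0,B_1,\dots,B_N$ in $\R^d$ whose nerve depends only on the nerve of the caps, together with an equivalence of pointed diagrams, indexed by the nonempty $\sigma\subset[N]$,
$$S^d\setminus\Bigl(B_0\cup\bigcup_{i\in\sigma}B_i\Bigr)\simeq S^{d-1}\setminus\bigcup_{i\in\sigma}D_i.$$
\end{lemma}

\begin{proof}
Let $B_0$ be the ball bounded by $S^{d-1}$, and put $e=-\omega$. The cap with center $a$ and angular radius $\theta$ is cut from $S^{d-1}$ by the unit ball centered at $2a\cos\theta$. Apply a M\"obius transformation fixing $\omega$ that moves all the caps close to $e$. Then $D_i=B_i\cap S^{d-1}$ for unit balls $B_i$ with centers $c_i$ within $1/10$ of $2e$; for an empty cap take $c_i=2.05e$. All of $B_1,\dots,B_N$ contain $5e/4$ in their interiors.

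If the ray from $0$ in a unit direction $u$ meets $B_i$, then $\langle u,c_i\rangle\ge(|c_i|^2-1)^{1/2}>3/2$. So a ray that enters $B_i$ does not leave it before radius $3/2$. In particular, $B_0$ meets $\bigcap_{i\in\sigma}B_i$ exactly when $\bigcap_{i\in\sigma}D_i\ne\emptyset$. The nerve of the balls is thus the full simplex on $[N]$ together with the cone on the nerve of the caps.

Cover the complement $O$ of the chosen balls by the open sets $O'=O\cap\{|x|<3/2\}$ and $O''=O\cap\{|x|>5/4\}$, the latter containing infinity. Radial projection maps $O'$ onto $S^{d-1}\setminus\bigcup_{i\in\sigma}D_i$ with open intervals as fibres, and is an equivalence. In the same way, $O'\cap O''$ is equivalent to the complement, in the sphere of radius $5/4$, of some convex caps with a common point. This is contractible. The set $O''$ is also contractible, since its complement is compact and star-shaped about $5e/4$. Hence $O'\subset O$ is an equivalence. The inclusion and the projection are natural in $\sigma$, and the ray through $\omega$ joins the basepoints.
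\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cubes}]
Lemmas~\ref{L:chain} and~\ref{L:match} give marked polytopes with the required cubes, the same face lattice, and the same near faces. Lemma~\ref{L:gale} turns them into families of caps with the same nerve, in spheres of the same dimension. Apply Lemma~\ref{L:balls}, listing $B_0$ last.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (2). By (N) the covered regions are equivalent diagrams. By (D) their complements $O\simeq U^+$ are stably equivalent, which is (1).

Assume (1). For a zigzag $K$, glue the mapping cylinders of its arrows to form a telescope. After replacing $K$ by an equivalent zigzag, we may assume that the telescope is a simplicial complex with the cylinders and the $K_p$ as subcomplexes. Let $X$ be the cone on the telescope together with a disjoint base vertex $\omega$. For even $p$, let $X_p$ consist of $\omega$, the space $K_p$, and the cylinders that end in $K_p$. Then $X$ is an $(n+1)$-ad with
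$$X\simeq S^0,\qquad X_p\simeq K_p\sqcup\{\omega\},\qquad X_p\cap X_{p+2}=K_{p+1}\sqcup\{\omega\}.$$
Every term of its cube is, naturally, the pointed homotopy colimit of $K^+$ over a downward closed subset of $\cZ^+$. So the cubes built from $K^1,\dots,K^r$ are stably equivalent.

Apply Theorem~\ref{T:cubes}. Let the ball corresponding to $X_{2i}$ be active on $[t_i,t_{i+1}]$, where $t_0=0$ and $t_{n+1}=1$, and let all other balls form the fence. For each of the $r$ families the resulting pointed diagram $O$ is equivalent to the corresponding $K^+$. In particular $O_\infty$ has two contractible components. The part of $O_p$ in the unbounded component is contractible, and the part in the bounded component is a zigzag equivalent to $K$. These are the required networks.
\end{proof}

\begin{remark}\label{R:mobile}
The sensors may instead stay on and move continuously, as in \cite{AC}. Rather than switching a ball off, slide its center radially out to distance $2.05$ from the origin. If the caps were made small enough, the proof of Lemma~\ref{L:balls} applies at every instant, and the cap of this ball shrinks monotonically until it is empty. The \v Cech complexes of the $r$ networks then agree outside finitely many arbitrarily short transit intervals. During each transit one sensor moves and the complexes change monotonically. Observed between transits, the networks have identical \v Cech data and the prescribed uncovered regions. We do not claim that the simplices appear in the same order during a transit.
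\end{remark}

\section{Applying the Theorem to the Evasion Problem}\label{S:apply}

Theorem~\ref{T:main} answers the reconstruction problem.

\begin{corollary}
An invariant of the uncovered region is determined, for all networks, by $d$ and the \v Cech data if and only if it is an invariant of stable equivalence.
\end{corollary}

Already for static networks, a torus cannot be told from $S^1\vee S^1\vee S^2$, and no finite acyclic complex can be told from a point. To study evasion paths we need to understand the zigzag of finite sets $\pi_0U$, which encodes the Reeb graph of the uncovered region.

\begin{lemma}\label{L:sets}
For a zigzag $R$ of finite sets, $\Z[R]$ is a direct sum of interval modules over $\Z$. Two such zigzags with the same barcode are stably equivalent.
\end{lemma}

\begin{proof}
Call a subgroup of $\Z[R_p]$ \emph{flat} if it is generated by some elements of $R_p$ and some differences of elements. Flat subgroups have free quotients. Their sums are flat, as are their images and preimages under the maps of the zigzag.

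We follow the induction of Carlsson and de~Silva \cite{CdS}. Suppose the truncation at $p$ has been decomposed. Order the intervals that reach $p$ by placing those born along a forward arrow after all older ones, and those born along a backward arrow before all older ones. Each interval then maps to every predecessor by a morphism that is the identity at $p$. Grouping by birth index gives a filtration $(F_i)$ of $\Z[R_p]$, starting at $0$, and every basis adapted to it comes from a decomposition of the truncation. Assume inductively that the $F_i$ are flat.

If the next arrow $f$ points forward, the maps $F_i/F_{i-1}\to fF_i/fF_{i-1}$ are surjections of free groups, and so split. Hence there is an adapted basis of which one part spans $\ker f$ and the rest maps to a basis of the summand $\im f$. If the next arrow $g$ points backward, the injections $g^{-1}F_i/g^{-1}F_{i-1}\to F_i/F_{i-1}$ split, since their cokernels embed in the free groups $\Z[R_p]/(F_{i-1}+\im g)$. Hence part of some adapted basis spans $\im g$. In both cases the decomposition extends to $p+1$. The new filtration is formed from images or preimages of the $F_i$, together with $0$ and the whole group, so it is flat. This proves the first claim.

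Decompose each component of the Reeb graph separately. For a connected Reeb graph, the morphisms from $\Z[R]$ to the constant module $\Z$ form an infinite cyclic group generated by the augmentation. So exactly one of its intervals admits a nonzero morphism to the constant module, and after a change of sign the augmentation is the identity along that interval. Thus the barcode determines $\Z[R]$ together with its augmentation.

Each $\Sigma^\infty(R_p)_+$ is a sum of sphere spectra, and its augmentation splits if $R_p\ne\emptyset$. Maps over the sphere spectrum between such objects are therefore classified up to homotopy by the augmented maps on $H_0$. Since $\cZ$ has no composable nonidentity arrows, an equivalence of zigzags commuting up to homotopy is realized by an equivalence of diagrams.
\end{proof}

Since $H_0$ is a stable invariant, Theorem~\ref{T:main} and Lemma~\ref{L:sets} show that zigzag persistence extracts everything about the Reeb graph that can be extracted.

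\begin{corollary}
Two zigzags of finite sets occur as $\pi_0U$ for two networks in a common $\R^d$ with the same \v Cech data if and only if they have the same barcode.
\end{corollary}

The next corollary is a converse to the criterion of \cite{dSG,AC}.

\begin{corollary}\label{C:optimal}
For a zigzag $K$ of finite complexes, the following are equivalent.
\begin{enumerate}
\item The barcode of $H_0(K)$ has a full-length interval.
\item There are two networks in a common $\R^d$ with the same \v Cech data, such that the first has uncovered region equivalent to $K$ and the second has an evasion path.
\end{enumerate}
\end{corollary}

\begin{proof}
An evasion path makes the constant module a retract of $H_0(U)$, so (2) implies (1) by Theorem~\ref{T:main}.

Assume (1), and put $R=\pi_0K$. Choosing a point in each component, and connecting paths for each arrow, gives a section of $K\to R$ up to equivalence. Let $Q$ be the mapping cone of $R_+\to K_+$, a pointed zigzag of finite complexes. Then $\Sigma^\infty K_+\simeq\Sigma^\infty R_+\vee\Sigma^\infty Q$, and the augmentation factors through the projection to the first summand.

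Define a zigzag $R'$ of pointed sets as follows. The basepoint accounts for one full-length interval of $R$. Every other interval contributes one element at each of its indices, and this element maps to the basepoint along any arrow leaving the interval. Then $R'$ and $R$ have the same barcode, so they are stably equivalent by Lemma~\ref{L:sets}. Put $K'=R'\vee Q$. As above, $\Sigma^\infty K'_+\simeq\Sigma^\infty R'_+\vee\Sigma^\infty Q$ over the sphere spectrum, so $K'$ is stably equivalent to $K$. The basepoint of $K'$ makes its homotopy limit nonempty. Apply Theorem~\ref{T:main} to $K$ and $K'$.
\end{proof}

Consider any test, computable or not, that reads \v Cech data and never wrongly reports that intruders must be detected. Suppose it reports detection for all networks whose uncovered region is equivalent to $K$. By Corollary~\ref{C:optimal}, the homological criterion already does so.

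Adams and Carlsson also ask for a description of the whole space of evasion paths. No homotopy invariant of this space, other than a constant one, is determined by \v Cech data on the networks where this space has finite homotopy type.

\begin{corollary}
For any finite complexes $E_1,\dots,E_r$, possibly empty, there are networks in a common $\R^d$ with identical \v Cech data whose spaces of evasion paths are homotopy equivalent to $E_1,\dots,E_r$.
\end{corollary}

\begin{proof}
Let $R$ be the zigzag underlying the example of \cite{AC}, namely
$$\{a\}\leftarrow\{a\}\to\{a,b\}\leftarrow\{a,z,b\}\to\{a,b\}\leftarrow\{b\}\to\{b\},$$
where $z$ maps to $b$ on the left and to $a$ on the right. Its limit is empty. The basis $a-z+b$, $z-a$, $z-b$ shows that its barcode is $[0,6]$, $[2,3]$, $[3,4]$. The pointed zigzag $R'$ with this barcode, constructed in the previous proof, has only the basepoint in its limit. By Lemma~\ref{L:sets} the zigzags
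$$K^i=(E_i\times R')\sqcup\coprod_{j\ne i}(E_j\times R)$$
are stably equivalent. The homotopy limit of $K^i$ is equivalent to $E_i$, so Theorem~\ref{T:main} gives the required networks.
\end{proof}

\section{Conclusions}\label{S:conclusions}

The \v Cech data of a network determine the stable homotopy type of its uncovered region, and determine no finer invariant. The example of Adams and Carlsson is thus one instance of a general phenomenon. Any method that computes an unstable invariant in all dimensions must use additional measurements, such as those of \cite{GK,CF,CFM}.

Our construction has two limitations. First, the dimension $d$ depends on the given zigzags and is very large. In a fixed low dimension the geometry restricts which uncovered regions can occur, and we make no claim about the best criterion there. It would be useful to know how small $d$ can be. Second, for sensors that move and never switch off, we match the \v Cech complexes only outside the transits of Remark~\ref{R:mobile}.

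\begin{openq}
Suppose two generic networks of continuously moving sensors have fibrewise stably equivalent uncovered regions. Are these regions realized, up to fibrewise homotopy equivalence, by two such networks whose \v Cech complexes agree at every instant?
\end{openq}

\end{document}
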